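# The Chiellini type integrability conditions are necessary for generalized Abel equations with incommensurable powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Abel equation $dy/dx=a(x)+b(x)y+f(x)y^{\alpha-1}+g(x)y^{\alpha}$ is known to be integrable by quadratures under two Chiellini type conditions. We prove that for every irrational $\alpha$ these conditions are also necessary. Where they fail, the general solution satisfies no algebraic differential equation with respect to the integration constant, except for countably many $x$. The corresponding criterion holds for any number of incommensurable powers. For solutions of bounded complexity it extends to all but finitely many rational $\alpha$. Explicit examples show that exceptional rational exponents exist.

## 1. Introduction

The first kind Abel equation
$$\frac{dy}{dx}=f(x)y^2+g(x)y^3 \tag{1}$$
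arises from the Liénard equation $\ddot x+f(x)\dot x+g(x)=0$ when $y=1/\dot x$ is taken as the unknown. Many exact solutions for damped oscillators [1] rest on a classical result [2, 3].

**Chiellini integrability condition.** If $(g/f)'=kf$ for a constant $k$, then Eq. (1) is integrable by quadratures.

Harko, Lobo and Mak [4] considered, for real $\alpha>1$ and smooth nonvanishing coefficients, the equation
$$\frac{dy}{dx}=a(x)+b(x)y+f(x)y^{\alpha-1}+g(x)y^\alpha . \tag{2}$$
They integrated it when
$$k_1=\frac{g^{\alpha-2}}{f^{\alpha-1}}\left(b-\frac{f'}{f}+\frac{g'}{g}\right),\qquad k_2=\frac{a\,g^{\alpha-1}}{f^\alpha} \tag{3}$$
are nonzero constants. Cariñena, Grabowski and de Lucas [5] identified $k_1$ and $k_2$ as quasi-Lie invariants. Mak and Harko [6] found a similar condition for two arbitrary powers.

All these conditions are sufficient ones, and for $\alpha=3$ many other integrable classes are known [7]. In the opposite direction, the theorems of Singer [8] (see also [9]), Casale [10] and Lei [11] reduce integrability to the existence of a rational solution of an auxiliary equation. They do not determine the coefficients for which such a solution exists.

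Our aim is to prove the converse of the theorem of [4]. For irrational $\alpha$, Eq. (2) is solvable in closed form if and only if $k_1$ and $k_2$ are constant. A closed form may involve quadratures, the classical special functions, their inverses, and arbitrary functions of $x$. To our knowledge, no converse has been obtained before, even for quadratures alone.

Section 2 formulates the conditions for arbitrary powers, and Section 3 proves their necessity. Rational exponents are treated in Section 4, and Section 5 contains final comments.

## 2. The Chiellini conditions for Abel equations with arbitrary powers

**Definition 1.** A generalized Abel equation with $n\ge2$ powers is an equation
$$\frac{dy}{dx}=a_0(x)y+\sum_{j=1}^n a_j(x)y^{1+\gamma_j}. \tag{4}$$
Here the $\gamma_j$ are distinct nonzero complex numbers, the $a_j$ are complex valued $C^\infty$ functions on an open interval $I$, and $a_1,\dots,a_n$ have no zeros. The powers are *incommensurable* if $\gamma_1/\gamma_2\notin\mathbb Q$ for a suitable numbering.

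With $y=e^w$, Eq. (4) reads
$$\frac{dw}{dx}=P(x,w)=a_0+\sum_{j=1}^n a_je^{\gamma_jw}. \tag{5}$$
Consider the relations
$$a_j'+\gamma_jc\,a_j=h\,a_j\quad(1\le j\le n),\qquad (a_0-c)'=h\,(a_0-c). \tag{6}$$
Those with $j=1,2$ define the functions $c$ and $h$. We call the remaining $n-1$ relations the *Chiellini conditions*.

If they hold, the scaling $y=e^{\int c\,dx}s$ separates the variables and gives the first integral
$$\int\frac{ds}{s\left(C_0+\sum_jC_js^{\gamma_j}\right)}-\int e^{\int h\,dx}\,dx, \tag{7}$$
with constant $C_j$. This is the classical argument of [2–6].

Eq. (2) corresponds to $(\gamma_1,\gamma_2,\gamma_3)=(\alpha-1,\alpha-2,-1)$. In that case $e^{\int c\,dx}=f/g$ and $e^{\int h\,dx}=f^{\alpha-1}/g^{\alpha-2}$, so (6) says that $k_1$ and $k_2$ are constant.

By a *first integral* we mean a smooth function $H(x,w)$ on the product of an interval and a disc, holomorphic in $w$, with $H_x+PH_w=0$ and $H_w\ne0$. Solving $H=C$ gives the general solution $y(x,C)$.

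A holomorphic function is *differentially algebraic* if it satisfies a nontrivial polynomial differential equation. This class contains the elementary, hypergeometric, elliptic and Painlevé functions. It is closed under algebraic operations, differentiation, integration, composition and inversion [12]. In particular, $H$ is differentially algebraic in $w$ exactly when $y(x,C)$ is differentially algebraic in $C$.

**Definition 2.** Eq. (4) is *solvable in closed form* if every subinterval of $I$ contains an interval over which some first integral is differentially algebraic in $w$ for each fixed $x$.

This includes (7), and more generally Liouvillian first integrals.

If $H(x,\cdot)$ is differentially algebraic, then for some $N$ the monomials of degree at most $N$ in $\partial_wH,\dots,\partial_w^NH$ are linearly dependent. We call the least such $N$ the *complexity* of $H$ at $x$. The Wronskian $W_N(x,w)$ of these monomials with respect to $w$ then vanishes for all $w$.

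## 3. The necessity of the Chiellini conditions for incommensurable powers

Let $\gamma_1/\gamma_2\notin\mathbb Q$. We first work with formal power series at a point $(x_1,w_1)$, and assume that a series $H$ satisfies
$$H_x+PH_w=0,\qquad H_w\neq0,\qquad W_N=0. \tag{8}$$

Let $K$ be a differential closure of $\mathbb C((x-x_1))$. It is algebraically closed, its constants are $\mathbb C$, and every linear differential system over $K$ has a fundamental matrix in $K$.

Let $\Gamma\subset\mathbb C$ be the group generated by the $\gamma_j$, which has rank $r\ge2$. The ring
$$R=K[e^{\gamma w}:\gamma\in\Gamma]\subset K((w-w_1))$$
is a Laurent polynomial ring in $r$ variables, that is, the coordinate ring of a torus $T$. Let $F$ be its field of fractions. Let $R_0$ and $F_0$ be the corresponding ring and field with coefficients in $\mathbb C$. We write
$$\delta=\partial_x,\qquad \partial=\partial_w,\qquad X=\delta+P\partial .$$
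The kernels of $\delta$ and $\partial$ in $F$ are $F_0$ and $K$, respectively. By (8), the derivatives $\partial^jH$, $j\ge1$, are algebraically dependent over $K$.

**Step 1. There is an $S\in F$ such that**
$$XS+2P_wS+P_{www}=0. \tag{9}$$

This is the reduction of Casale [10] and Lei [11]. We prove it here because our base field is different from theirs.

Take indeterminates $z_j$, and put $z(t)=\sum_{j\ge1}z_jt^j/j!$ and $E_m=F(z_1,\dots,z_m)$. Extend $X$ by
$$Xz(t)=-\Big(\sum_{j\ge1}\partial^jP\,\frac{t^j}{j!}\Big)\frac{dz}{dt}.$$
These are the equations satisfied by $z_j=\partial^jH$. The $m$-th one has the form
$$Xz_m=-mP_wz_m+r_m,\qquad r_m\in E_{m-1}. \tag{10}$$

By the algebraic dependence, for some $m$ Eq. (10) has a solution $u$ that is algebraic over $E_{m-1}$, with $u\ne0$ if $m=1$. Take the least such $m$.

Every $X$-constant of $E_{m-1}$ then lies in $F$. Indeed, let $\theta\in E_j\setminus E_{j-1}$ be a constant, with $j<m$. For generic $\kappa\in\mathbb C$, the equation $\theta=\kappa$ has a simple nonzero root $z_j$. This root solves the $j$-th equation (10), against minimality.

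Note that if $\eta\in F$ satisfies
$$X\eta+P_w\eta+P_{ww}=0, \tag{11}$$
then $S=\eta_w-\eta^2/2$ satisfies (9). For $m=1$, the average of the conjugates of $u_w/u$ solves (11).

For $m\ge2$, averaging conjugates lets us take $u\in E_{m-1}$. Then $\theta=(z_m-u)/z_1^m$ is an $X$-constant. Define $F$-linear derivations $e_k$, $k\ge0$, by $e_kz(t)=z(t)^{k+1}$. They commute with $X$ and satisfy $[e_i,e_j]=(j-i)e_{i+j}$.

The elements $e_0\theta+(m-1)\theta$ and $e_k\theta$, $k\ge1$, are $X$-constants in $E_{m-1}$, so they lie in $F$. Moreover $e_{m-1}\theta=m!$. After adding a constant to $\theta$, we may assume $e_0\theta=(1-m)\theta$.

- If $m\ge4$, then $0=[e_1,e_{m-2}]\theta=(m-3)\,m!$, which is absurd.
- If $m=2$, then $\eta=z_2/z_1-z_1\theta\in E_1$ is annihilated by $e_0$. Thus it lies in $F$, and it solves (11).
- If $m=3$, then $e_1\theta=[e_0,e_1]\theta=2e_1\theta$, so $e_1\theta=0$. The element $S=z_3/z_1-\frac32(z_2/z_1)^2-z_1^2\theta$ of $E_2$ is annihilated by $e_0$ and $e_1$. Thus it lies in $F$, and it solves (9).

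**Step 2. Degree estimates.**

For $\ell\in\mathrm{Hom}(\Gamma,\mathbb R)$ and $u\in R$, let $\deg_\ell u$ be the maximum of $\ell$ on the exponents of $u$. Extend this degree to $F$. Put
$$d(\ell)=\max\{0,\ell(\gamma_1),\dots,\ell(\gamma_n)\},\qquad \Omega=\{\ell: d(\ell)>0\}.$$
We need three facts.

(a) *Neither $\delta$ nor $\partial$ raises the degree. If $\deg_\ell u_w<\deg_\ell u$, then $\deg_\ell u=0$ and $\deg_\ell(u-k)<0$ for some $k\in K$.* Indeed, the quotient of the leading forms of the numerator and denominator of $u$ is then annihilated by $\partial$, so it lies in $K$.

(b) *The set $\Omega$ is connected.* It is the union of the half-spaces $\ell(\gamma_j)>0$. The first two meet, and each of the others meets one of them.

(c) *If $u\in R$ and $\deg_\ell u\le k\,d(\ell)$ on $\Omega$, with $k\ge0$, then this holds for all $\ell$.* Choose $\ell_1$ with $\ell_1(\gamma_1)>0>\ell_1(\gamma_2)$. For $\ell\notin\Omega$, the line $\ell+\mathbb R\ell_1$ meets the complement of $\Omega$ in a compact segment. The degree of $u$ is at most $0$ at its ends by continuity, and hence at $\ell$ by convexity.

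Now define
$$\phi=\frac{\delta P}{P},\qquad U=P^2S+PP_{ww}-\tfrac12P_w^2,\qquad J=U-P\phi_w .$$
Eq. (9) gives $U_w=-P\,\delta S$. Combining this with the identity
$$\delta\left(\frac{P_{ww}}P-\frac{P_w^2}{2P^2}\right)=\frac{(P\phi_w)_w}{P},$$
we obtain $J_w=-P\,\delta(U/P^2)$, that is,
$$J_w=-\frac{\delta J-2\phi J}{P}-\left(\delta\phi-\tfrac12\phi^2\right)_w. \tag{12}$$

For $\ell\in\Omega$ we have $\deg_\ell P=d(\ell)$ and $\deg_\ell\phi\le0$. The right side of (12) therefore has degree at most $\max(\deg_\ell J-d(\ell),0)$. By (a), $\deg_\ell J$ cannot be positive. Hence
$$\deg_\ell J\le0,\qquad \deg_\ell U\le d(\ell),\qquad \deg_\ell S\le0\qquad(\ell\in\Omega). \tag{13}$$

**Step 3. Invariant factors.**

Call an irreducible $Q\in R$ *invariant* if $Q$ divides $XQ$. Every irreducible factor of the denominator of $S$ is invariant, since otherwise $XS$ would have a pole of higher order than the other terms of (9).

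We show that for each invariant $Q$ there is a $c\in K$, which we call its *velocity*, with
$$Q\mid P-c,\qquad \delta Q+cQ_w\in KQ. \tag{14}$$

Choose a splitting $\Gamma=\mathbb Z\beta\oplus\Gamma'$ whose projection to $\mathbb Z\beta$ is injective on the exponents of $Q$. Put $v=e^{\beta w}$ and $R'=K[e^{\gamma w}:\gamma\in\Gamma']$. Up to a unit, $Q$ is a monic polynomial in $v$ over $R'$ with invertible constant term. Thus $R/(Q)$ is free of finite rank over $R'$.

Order the group $\Gamma'$. The Hahn series over $K$ with decreasing exponents in $\mathbb Q\Gamma'$ form an algebraically closed field [13], on which $\delta$ and $\partial$ act termwise. Each root $v=\Xi$ of $Q$ in this field is simple and nonzero. Differentiating $Q(\Xi)=0$ and using invariance gives
$$P|_{v=\Xi}\,(\beta\Xi-\partial\Xi)=\delta\Xi .$$
Since $\beta\notin\mathbb Q\Gamma'$, the series $\beta\Xi-\partial\Xi$ has the same leading exponent as $\Xi$. Therefore $P|_{v=\Xi}$ has no positive exponents.

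The same is then true of the coefficients of the characteristic polynomial of $P$ acting on $R/(Q)$. Reversing the order shows that they have no negative exponents either, so they lie in $K$. As $R/(Q)$ is a domain and $K$ is algebraically closed, $Q\mid P-c$ for some $c\in K$.

It follows that $Q$ divides $\delta Q+cQ_w$. The exponents of this element are among those of $Q$, so the quotient lies in $K$. This proves (14).

For any $c\in K$, choose a homomorphism $\gamma\mapsto\lambda_\gamma\in K^*$ with $\delta\lambda_\gamma=\gamma c\lambda_\gamma$. The *shift by $c$* replaces $e^{\gamma w}$, $\delta$, $P$ by $e^{\gamma w}/\lambda_\gamma$, $\delta+c\partial$, $P-c$. It preserves our setting, the derivation $X$ and Eq. (9), and it subtracts $c$ from all velocities. By (14), an invariant factor of velocity zero lies in $R_0$ once one of its coefficients is normalized to $1$.

**Step 4. All invariant factors have the same velocity.**

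Suppose that $Q_1$ and $Q_2$ have different velocities. After a shift, these are $0$ and $c\ne0$. By (14), their zero sets in $T$ are disjoint. They have the form $Z_1$ and $\lambda Z_2$, where $Z_1,Z_2$ are defined over $\mathbb C$ and $\lambda=(\lambda_\gamma)\in T$.

The $\lambda_\gamma$ are eigenvectors of $c^{-1}\delta$ with distinct eigenvalues, so they are linearly independent over $\mathbb C$. Hence $\lambda$ lies on no proper subvariety defined over $\mathbb C$. Since $\lambda\notin Z_1Z_2^{-1}$, this irreducible constructible set is not dense.

Its closure must then equal $Z_1z^{-1}$ for every $z\in Z_2$. So the stabilizer of $Z_1$ contains a translate of $Z_2$, and both are cosets of one subtorus of dimension $r-1$.

Any other invariant factor differs in velocity from $Q_1$ or from $Q_2$. Consequently all invariant factors have the form $v-k$ up to units, with $k\in K^*$ and $v=e^{\beta w}$ for one primitive $\beta\in\Gamma$.

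Write $\Gamma=\mathbb Z\beta\oplus\Gamma'$ and $P=\sum_{\mu\in\Gamma'}P_\mu$, where $P_\mu\in e^{\mu w}K[v,v^{-1}]$. By (14), $P_0$ takes both values $0$ and $c$. Changing the sign of $\beta$ if necessary, we may assume that it has degree $m>0$ in $v$.

Then $\Omega$ contains the half-space $\ell(\beta)>0$. By (13) and continuity, $\deg_\ell S\le0$ whenever $\ell(\beta)\ge0$. As the denominator of $S$ lies in $K[v]$, it follows that $S\in K(v)$, with a finite value $s$ at $v=\infty$.

Eq. (9) now splits into components indexed by $\mu$. The leading term in $v$ of the component $\mu=0$ gives $2s=-(m\beta)^2$. Since $r\ge2$, some $P_\mu$ with $\mu\ne0$ is nonzero, and its component gives $2s=-(\mu+m'\beta)^2$ for an integer $m'$. This forces $\mu\in\mathbb Z\beta$, a contradiction.

We now make one shift so that **every invariant factor lies in $R_0$, up to a unit, and divides $P$**. The quantities $\phi,U,J$ refer from here on to the shifted equation.

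**Step 5. The function $U$ belongs to $R$.**

Suppose it does not. Among the polar factors $Q$ of $U$, choose one maximizing $\mu/\nu$, where $\mu=-\mathrm{ord}_QU>0$ and $\nu=\mathrm{ord}_QP>0$. Then
$$G=P^\mu U^\nu$$
lies in $R$ and does not vanish identically on $Z=\{Q=0\}$. By (13) and (c), $\deg_\ell G\le0$ for $\ell\notin\Omega$.

Each prime divisor of a normal projective model of $Z$ over $\mathbb C$ defines a non-archimedean absolute value on $K(Z)$, trivial on $K$. If $u_i\in\mathbb C(Z)$ and the $k_i\in K$ are linearly independent over $\mathbb C$, then $|\sum k_iu_i|=\max|u_i|$. Hence $\delta$ does not increase these absolute values, and an element of $K[Z]$ bounded by $1$ for all of them lies in $K$.

Let $\zeta_\gamma$ be the restriction of $e^{\gamma w}$ to $Z$. Each absolute value defines $\ell(\gamma)=\ln|\zeta_\gamma|$. At least one of them has $\ell\in\Omega$, for otherwise every $\zeta_{\gamma_j}$ would be constant and $Z$ would be a point.

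When $\ell\notin\Omega$, the restriction $G_Z$ satisfies $|G_Z|\le1$. It therefore suffices to prove
$$|G_Z|<1\qquad\text{whenever }\ell\in\Omega. \tag{15}$$
Indeed, $G_Z$ then lies in $K$ and must be zero, a contradiction.

Fix an absolute value with $\ell\in\Omega$. The substitution $e^{\gamma w}\mapsto\zeta_\gamma e^{\gamma t}$ expands each $u\in R$ as a series $\sum u_jt^j$ over $K(Z)$. Here $u_0=u_Z$, the derivation $\partial$ becomes $d/dt$, and $\delta$ acts on the coefficients. For $0<\rho\le1$, consider the Gauss norm
$$|u|_\rho=\max_j|u_j|\rho^j .$$

By the Vandermonde determinant, $|u|_1=\exp(\deg_\ell u)$, and this maximum is attained at some $j$ smaller than the number of terms of $u$. Thus only finitely many $j$ matter for $\rho\le1$. The norms are multiplicative, they extend to $F$, and they satisfy
$$|\delta u|_\rho\le|u|_\rho,\qquad |u_w|_\rho\le|u|_\rho/\rho .$$

The function $\ln|u|_\rho$ is continuous and piecewise linear in $\ln\rho$. Outside finitely many radii, one term dominates the numerator of $u$ and one dominates its denominator. At such a radius, a nonzero slope implies $|u_w|_\rho=|u|_\rho/\rho$.

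Write $P=\sum_{j\ge1}p_jt^j$. Since $P^2S$ has a pole on $Z$, we have $S=st^{-k}+\cdots$ with $s\ne0$ and $k>2$. The leading term of (9) is $\delta s+(2-k)p_1s=0$, so $|p_1|\le1$.

The nondecreasing function $|P|_\rho/\rho$ is therefore at most $1$ for small $\rho$. It exceeds $1$ at $\rho=1$. Let $\rho_0<1$ be the largest radius with $|P|_{\rho_0}=\rho_0$.

We have $|J|_1\le1$ by (13). If $|J|_{\rho_0}>1$, there would be a radius $\rho\in(\rho_0,1)$ with $|J|_\rho>1$ and $|J_w|_\rho=|J|_\rho/\rho$. Eq. (12) would then give
$$\frac{|J|_\rho}{\rho}\le\max\left(\frac{|J|_\rho}{|P|_\rho},\frac1\rho\right)<\frac{|J|_\rho}{\rho}.$$
Hence $|J|_{\rho_0}\le1$. Since also $|P\phi_w|_{\rho_0}\le1$, we get $|U|_{\rho_0}\le1$. Finally $|G_Z|\le|G|_{\rho_0}\le\rho_0^{\mu}<1$, which is (15).

**Step 6. There are $\eta\in F_0$ and $\kappa\in K$ such that**
$$P_w+\eta P=\kappa. \tag{16}$$

On a two-dimensional space $F\psi\oplus F\psi_1$, define
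$$\partial\psi=\psi_1,\qquad \partial\psi_1=-\tfrac12S\psi,$$
$$\delta\psi=\tfrac12P_w\psi-P\psi_1,\qquad \delta\psi_1=\tfrac12(P_{ww}+PS)\psi-\tfrac12P_w\psi_1,$$
and extend by the Leibniz rule. The two operators commute by (9). Both matrices have trace zero, so they preserve the alternating form $\omega$ with $\omega(\psi,\psi_1)=1$. Direct calculation gives
$$\delta^2\psi=\phi\,\delta\psi-\tfrac12J\psi. \tag{17}$$

Let $\Pi\in R_0$ be the product of the polar factors of $S$, each taken with its multiplicity in $P$. Then $\Pi\mid P$, and $\Pi PS\in R$ by Step 5. So $R\psi\oplus R\Pi\psi_1$ is stable under $\delta$, and the coordinates of every $\delta^i\psi$ lie in $R$.

By (13) and (17), each $\delta^i\psi$ is a combination of $\psi$ and $\delta\psi$ with coefficients of degree at most $0$ on $\Omega$. Its coordinates thus have degree at most $d(\ell)$ on $\Omega$, and everywhere by (c). Their exponents lie in a fixed finite set, the lattice points of the convex hull of $0,\gamma_1,\dots,\gamma_n$ in $\Gamma\otimes\mathbb R$.

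Hence the $\delta^i\psi$ span a finite-dimensional $\delta$-stable space over $K$. By the choice of $K$, it has a basis $\chi_1,\dots,\chi_M$ with $\delta\chi_i=0$.

We now adapt the familiar argument for the finiteness of the Wronski map (compare [14]). The elements $\omega(\chi_i,\partial\chi_j)$ lie in $F_0$, so the equation
$$\sum_{i,j}\xi_i\xi_j\,\omega(\chi_i,\partial\chi_j)=1$$
defines an affine variety over $\mathbb C$. The coordinates of $\psi$ form a $K$-point of this variety. It is not a $\mathbb C$-point, because $\delta\psi\neq0$.

The variety therefore has positive dimension and is unbounded in $\mathbb C^M$. A limit of $\xi/\|\xi\|$ at infinity gives a nonzero vector $\chi=A\psi+B\psi_1$, with $A,B\in R$, such that
$$\delta\chi=0,\qquad \omega(\chi,\partial\chi)=0 .$$

Here $B\ne0$, since otherwise $\omega(\chi,\partial\chi)=A^2\ne0$. Also $\partial\chi=\theta\chi$ for some $\theta\in F$, and applying $\delta$ shows that $\theta\in F_0$. The $\psi_1$-components of $\partial\chi=\theta\chi$ and $\delta\chi=0$ are
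$$A+B_w=\theta B,\qquad \delta B=PA+\tfrac12P_wB.$$
Eliminating $A$, we find
$$XB=\left(P\theta+\tfrac12P_w\right)B .$$

Each irreducible factor of $B$ is thus invariant or divides the denominator of $\theta$. In both cases it lies in $R_0$ up to a unit. So $B=kB_0$ with $k\in K^*$ and $B_0\in R_0$. This gives (16), with $\eta=2(\theta-\partial B_0/B_0)$ and $\kappa=2\,\delta k/k$.

**Step 7. Separation of the variables.**

Dividing (16) by $P$ and applying $\delta$ gives
$$P\phi_w=\delta\kappa-\kappa\phi. \tag{18}$$
Thus $\deg_\ell\phi_w\le-d(\ell)$ on $\Omega$. By (a), for each $\ell\in\Omega$ there is an $h_\ell\in K$ with $\deg_\ell(\phi-h_\ell)\le-d(\ell)$.

The inequality $\deg_\ell(\phi-h_\ell)<0$ determines $h_\ell$ and persists for nearby $\ell$. By (b), $h_\ell=h$ is independent of $\ell$. The element $k=\delta P-hP$ of $R$ has degree at most $0$ on $\Omega$, so $k\in K$ by (c).

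Substituting $\phi=h+k/P$ in (18) yields
$$-kP_w=(\delta\kappa-\kappa h)P-\kappa k .$$
Comparing the coefficients of $e^{\gamma_1w}$ and $e^{\gamma_2w}$ gives $k\gamma_1=k\gamma_2$, so $k=0$. Before the shift, the identity $\delta P=hP$ reads
$$(\delta+c\partial)(P-c)=h(P-c),$$
which is exactly (6). Steps 1–7 establish the formal version of our result.

**Theorem 1.** *If the powers are incommensurable and a formal series $H$ satisfies (8), then the Chiellini conditions (6) hold as identities of formal series.*

We now return to smooth coefficients. Let $H$ be a first integral over an interval at every point of which (6) fails. Suppose that $H(x,\cdot)$ is differentially algebraic for uncountably many $x$.

Then for some $N$, the Wronskian $W_N(x,\cdot)$ vanishes for uncountably many $x$. These values accumulate at a point $x_1$ of the interval. By Taylor's formula, all derivatives of $W_N$ vanish at $(x_1,w_1)$, for any $w_1$ in the disc. The Taylor series of $H$ therefore satisfies (8), and Theorem 1 gives (6) at $x_1$, a contradiction.

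The set where (6) fails is open. Together with (7), this proves the main result.

**Theorem 2.** *For a generalized Abel equation (4) with incommensurable powers, the following are equivalent:*

1. *the Chiellini conditions (6) hold on $I$;*
2. *the equation is integrable by quadratures;*
3. *the equation is solvable in closed form.*

*On an interval where the conditions fail, the general solution $y(x,C)$ is differentially algebraic in $C$ for at most countably many $x$.*

For Eq. (2), the ratio $(\alpha-1)/(\alpha-2)$ is irrational whenever $\alpha$ is. This yields the converse of the theorem of [4].

**Theorem 3.** *Let $\alpha$ be irrational, and let $a,b,f,g$ be smooth, with $a,f,g$ nowhere zero. Then Eq. (2) is solvable in closed form if and only if the functions $k_1$ and $k_2$ in (3) are constant.*

In the same way, the sufficient condition of [6] for $y'=f(x)y^p+g(x)y^q$, with its constant allowed to vanish, is necessary whenever $(p-1)/(q-1)$ is irrational.

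As an illustration, take
$$\frac{dy}{dx}=x^\nu+y^\alpha,\qquad x>0,$$
with $\alpha$ irrational. Here $c=\nu/(\alpha x)$ and $h=(\alpha-1)c$, and the only condition is $c'=hc$. The equation is therefore solvable in closed form exactly for $\nu=0$ and $\nu=\alpha/(1-\alpha)$.

## 4. The Chiellini conditions for rational exponents

Fix $n$ and $N$, and consider formal solutions of (8) for which (6) fails at the base point. Take as unknowns the $\gamma_j$, the ratio $\tau=\gamma_1/\gamma_2$, and the Taylor coefficients of $H$, $a_0$ and $a_je^{\gamma_jw_1}$.

Adjoin inverses of $\gamma_j$, of $\gamma_i-\gamma_j$ for $i\ne j$, of $a_j(x_1)e^{\gamma_jw_1}$ for $j\ge1$, and of $H_w(x_1,w_1)$. Express the failure of (6) by $\sum u_i\Delta_i=1$, where the $u_i$ are new unknowns and the $\Delta_i$ are the differences of the two sides of (6) at $x_1$. Together with (8), these are countably many polynomial equations over $\mathbb Q$. They define a countable $\mathbb Q$-algebra $\mathcal A$.

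Suppose that no nonzero polynomial in $\tau$ vanishes in $\mathcal A$. Then $\mathcal A\otimes_{\mathbb Q[\tau]}\mathbb Q(\tau)$ is nonzero. Any residue field of this ring is countable, so it embeds in $\mathbb C$. This produces a formal counterexample to Theorem 1 with transcendental $\tau$.

Hence $\tau$ satisfies a nonzero polynomial equation in $\mathcal A$. Its irrational roots are covered by Theorem 2, and we arrive at the following statement.

**Theorem 4.** *For all $n$ and $N$ there is a finite set $\mathcal E_{n,N}\subset\mathbb Q$, independent of the coefficients, with the following property. If $\gamma_1/\gamma_2\notin\mathcal E_{n,N}$ and Eq. (4) has a first integral of complexity at most $N$ throughout an interval, then (6) holds on that interval. In particular, for each $N$ only finitely many $\alpha$ admit an equation (2) that has such a first integral and nonconstant $k_1$ or $k_2$.*

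Exceptional exponents do occur. For $\alpha=2$, Eq. (2) is a Riccati equation, which always has a first integral fractional linear in $y$. For $\alpha=3$, the Bernoulli equation $y'=(y+1)^3+x(y+1)$ has $k_2=(1+x)/27$.

For $\alpha=4$ we use Abel's device of seeking an integrating factor as a product of powers of linear factors (see [7]). Direct substitution shows that
$$3x(1-x)\frac{dv}{dx}=p(v)=v^4+xv^3+xv^2-(1+2x)v \tag{19}$$
has a first integral with
$$H_v=\frac{(1-x)^4\,(v-1)}{x\,v^4\,(v-1+x)} .$$

For small $x<0$, let $\mu(x)$ be a root of $6\mu^2+3x\mu+x=0$. The substitution $v=y+\mu$ removes the quadratic term and turns (19) into Eq. (2) with $\alpha=4$. For this equation
$$k_2=\frac{p(\mu)-3x(1-x)\mu'}{(4\mu+x)^4}\sim-\frac{5}{512\,\mu^3}\qquad(x\to0^-),$$
which is not constant.

Finally, the substitution $Y=y^{1-\alpha}$ transforms Eq. (2) into
$$\frac{dY}{dx}=(1-\alpha)\left(g+bY+fY^{\alpha^*-1}+aY^{\alpha^*}\right),\qquad \alpha^*=\frac{\alpha}{\alpha-1},$$
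and replaces $k_2$ by $k_2^{1/(\alpha-1)}$. Thus $\alpha=3/2$ and $\alpha=4/3$ are exceptional as well.

## 5. Concluding remarks

For incommensurable powers, the Chiellini conditions give a complete integrability test. Either a scaling of $y$ separates the variables, or the equation has no general solution in closed form. In particular, for irrational $\alpha$ the family found in [4], with vanishing constants allowed, cannot be enlarged by further transformations or by the classical special functions.

For rational $\alpha$ our result is partial. Theorem 4 leaves finitely many exceptional exponents at each level of complexity, but it does not list them. Whether any rational $\alpha>1$ other than $4/3$, $3/2$, $2$, $3$ and $4$ is exceptional is not decided here.
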